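# Hardy spaces for Fourier–Bessel expansions via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the two theorems of Dziubański, Preisner, Roncal and Stinga that characterize the Poisson maximal Hardy spaces of Fourier–Bessel expansions by atoms. Both follow from one weighted statement. Its proof uses the weak maximum principle on rectangles, three explicit barriers and Green's formula. No kernel estimate and no result from Hardy space theory is assumed.

## 1. Introduction

### Setting

Let $\nu>-1$ and $\alpha=2\nu+1$. On $(0,1)$ put
$$d\mu=x^\alpha\,dx,\qquad \mathcal L=-\partial_x^2-\frac{\alpha}{x}\,\partial_x .$$
Let $z_1<z_2<\cdots$ be the positive zeros of $J_\nu$, and let
$$\phi_n(x)=\sqrt2\,|J_{\nu+1}(z_n)|^{-1}x^{-\nu}J_\nu(z_nx).$$
We use only the following classical facts about these functions [Wa, Hi].

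* The $\phi_n$ form an orthonormal basis of $L^2(\mu)$.
* Each $\phi_n$ extends to a smooth even function, $\mathcal L\phi_n=z_n^2\phi_n$, and $\phi_n(1)=0$.
* We have $z_n\sim\pi n$, and for each $k$ the quantity $\max_{[0,1]}|\phi_n^{(k)}|$ grows at most polynomially in $n$. This follows from the large-argument asymptotics of Bessel functions and the identity $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$.

For $f\in L^1(\mu)$ define
$$\mathcal P_tf=\sum_n e^{-tz_n}\langle f,\phi_n\rangle_\mu\,\phi_n,\qquad \mathcal Mf=\sup_{t>0}|\mathcal P_tf|.$$
For $\nu>-1/2$ put $h(x)=x^{\nu+1/2}$ and $L=h\mathcal Lh^{-1}=-\partial_x^2+(\nu^2-\frac14)x^{-2}$. The Poisson semigroup and maximal function of $L$ are
$$P_tg=h\,\mathcal P_t(g/h),\qquad Mg=\sup_{t>0}|P_tg|=h\,\mathcal M(g/h),\qquad g\in L^1(dx).$$

Consider two partitions of $(0,1)$. The first consists of the intervals $\mathcal I_j=(1-2^{-j},1-2^{-j-1}]$, $j\ge0$. The second consists of $\mathcal J_j=\mathcal I_j$ for $j\ge1$ and $\mathcal J_j=(2^{j-1},2^j]$ for $j\le-1$.

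An *$\mathcal L$-atom* is either

* a function $a$ with $|a|\le\mu(I)^{-1}\mathbf 1_I$ and $\int a\,d\mu=0$, for some interval $I\subseteq(0,1)$, or
* one of the functions $\mu(\mathcal I_j)^{-1}\mathbf 1_{\mathcal I_j}$.

An *$L$-atom* is defined in the same way, with $dx$ and $\mathcal J_j$ in place of $\mu$ and $\mathcal I_j$. The norms $\|\cdot\|_{\mathcal L,\mathrm{at}}$ and $\|\cdot\|_{L,\mathrm{at}}$ are the infima of $\sum|c_i|$ over all representations $\sum c_ia_i$ by the respective atoms. They are infinite if there is no such representation.

**Theorem A.** *Let $\nu>-1$. Then $\|\mathcal Mf\|_{L^1(\mu)}\approx\|f\|_{\mathcal L,\mathrm{at}}$ for all $f\in L^1(\mu)$.*

**Theorem B.** *Let $\nu>-1/2$. Then $\|Mg\|_{L^1(dx)}\approx\|g\|_{L,\mathrm{at}}$ for all $g\in L^1(dx)$.*

The constants depend only on $\nu$.

### Previous work

Both theorems were proved for $\nu>-1/2$ by Dziubański, Preisner, Roncal and Stinga [DPRS]. They localize with partitions of unity and commutator estimates, and apply Uchiyama's theorem [U] on each piece. This requires sharp two-sided bounds and derivative bounds for the Poisson kernel. Near $0$, their proof of Theorem A also needs Gaussian heat kernel bounds, a Duhamel comparison with the Bessel operator on the half-line, and results from [BDT].

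Bui, Duong and Ly [BDL], working with heat maximal functions, extended the atomic characterizations to $p<1$ and to a larger range of $\nu$. They deduce them from a general theorem on operators with Gaussian bounds. That theorem uses finite propagation speed, a Calderón reproducing formula, Whitney coverings and the maximal inequalities of Song and Yan [SY].

For Lebesgue measure, Kania-Strojec, Plewa and Preisner [KPP] streamlined the localization method. Their criterion takes kernel comparison estimates and the local atomic theorem of Goldberg or Uchiyama as input.

### What is new

The contribution of this paper is the proof, which uses none of the tools just listed, nor even the Hardy–Littlewood maximal theorem. The range $-1<\nu\le-1/2$ in Theorem A needs no separate argument, but in view of [BDL] I claim no priority for it. The case $p<1$ is not treated.

Theorems A and B are the cases $\beta=\alpha$ and $\beta=\alpha/2$ of one statement about $\mathcal L$. Fix
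$$-1<\beta\le\alpha,\qquad d\sigma=x^\beta dx,$$
so that $L^1(\sigma)\subseteq L^1(\mu)$. A *block* on $I=(p,q)\subseteq(0,1)$ is a function $b$ such that
$$|b|\le\mathbf 1_I,\qquad\text{and}\qquad \int b\,d\mu=0\ \text{ if } q<1 .$$
Let $\|f\|_{\mathrm{bl}}$ be the infimum of $\sum|c_i|\,\sigma(I_i)$ over all representations $f=\sum c_ib_i$, where $b_i$ is a block on $I_i$.

**Theorem C.** *For all $f\in L^1(\sigma)$ we have $\|\mathcal Mf\|_{L^1(\sigma)}\approx\|f\|_{\mathrm{bl}}$.*

The idea is that the level sets of a maximal function on $(0,1)$ are unions of intervals, and the Poisson integral is controlled above the endpoints of these intervals. The maximum principle in the half-strip over such an interval upgrades radial control to nontangential control. Green's formula in the tent over such an interval then bounds the mean of $f$.

Several classical ideas are reused, each with a full proof.

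* Passing from radial to nontangential maximal functions by absorption follows Fefferman and Stein [FS].
* Telescoping Calderón–Zygmund decompositions follows Coifman [C].
* Obtaining atoms from Green's formula on tents is in the spirit of Wilson [W1, W2].
* Lemma 6 adapts the reflection argument of [GT, §3.4].
* Cancellation against a harmonic weight, which appears in Section 5, is studied systematically in [PSY].

### Conventions

Implicit constants depend only on $\alpha$ and $\beta$. Considering the cases $p\ge q/2$ and $p<q/2$ gives
$$\sigma((p,q))\approx q^\beta(q-p),\qquad \mu((p,q))\approx q^\alpha(q-p).\tag{1}$$
For an open set $E\subseteq(0,1)$, let $E^{[R]}$ be the set of $z\in(0,1)$ such that $\operatorname{dist}(z,I)<R|I|$ for some component $I$ of $E$. Applying (1) to each component gives
$$\sigma(E^{[R]})\le C_R\,\sigma(E).\tag{2}$$

## 2. The maximum principle

Put
$$D=\partial_t^2+\partial_x^2+\frac\alpha x\,\partial_x .$$
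We consider functions that are smooth on a rectangle contained in $[0,1]\times\mathbb R$.

* We call $u$ a *solution* if $Du=0$, $u_x=0$ where $x=0$, and $u=0$ where $x=1$.
* We call $H$ a *barrier* if $H\ge0$, $DH\le0$, and $H_x=0$ where $x=0$.

The conditions at $x=0$ and $x=1$ are void if the rectangle does not reach these lines.

By the facts listed in Section 1, each $\mathcal P_t$ is bounded from $L^1(\mu)$ to $C[0,1]$. In particular, $\mathcal M(\sum f_i)\le\sum\mathcal Mf_i$ for every series converging in $L^1(\mu)$. Moreover, $u(x,t)=\mathcal P_tf(x)$ is a solution on $[0,1]\times(0,\infty)$, and it tends to $0$ uniformly as $t\to\infty$.

If the coefficients $\langle f,\phi_n\rangle_\mu$ decay faster than every power of $n$, then $u$ is smooth up to $t=0$ and $u(\cdot,0)=f$. This holds for $f\in C_c^\infty(0,1)$, because $\langle f,\phi_n\rangle_\mu=z_n^{-2k}\langle\mathcal L^kf,\phi_n\rangle_\mu$ for every $k$.

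**Lemma 1.** *Let $u$ be a solution and $H$ a barrier on $[p,q]\times[s,T]$. Suppose that $|u|\le H$ on the horizontal sides, and on those vertical sides that lie in $0<x<1$. Then $|u|\le H$ throughout. The same holds for $T=\infty$, with no top side, if $u\to0$ uniformly as $t\to\infty$.*

*Proof.* For $|\theta|=1$ and $\varepsilon>0$, the function $w=\operatorname{Re}(\theta u)-H+\varepsilon t^2$ satisfies $Dw\ge2\varepsilon$. So it has no interior maximum.

Nor can it have a maximum at a point $(0,t)$ with $s<t<T$. At such a point $w_x=0$, hence $w_{xx}\le0$, and $Dw(x,t)$ would tend to $w_{tt}+(1+\alpha)w_{xx}\le0$ as $x\to0$.

On the rest of the boundary, $\operatorname{Re}(\theta u)\le H$. Letting $\varepsilon\to0$ proves the first claim. For $T=\infty$, apply it with the barrier $H+\varepsilon$ on tall rectangles. ∎

For $0<q\le1$ put
$$\omega_q(x)=\Big(\frac q{x+q}\Big)^{\alpha+1}.$$

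**Lemma 2.**

(a) *If $|f|\le\mathbf 1_{(0,q)}$, then $\mathcal Mf\lesssim\omega_q$.*

(b) *If $f\in L^1(\mu)$, then $\mathcal P_tf\to f$ in $L^1(\mu)$ as $t\to0$. In particular, $|f|\le\mathcal Mf$ almost everywhere.*

*Proof.* (a) By approximation in $L^1(\mu)$ we may assume $f\in C_c^\infty(0,q)$. Let
$$H(x,t)=\frac{q^{\alpha+1}(t+q)}{\big(x^2+(t+q)^2\big)^{(\alpha+2)/2}} .$$
Direct differentiation gives $DH=0$, so $H$ is a barrier. We have $H(x,0)\gtrsim1$ for $x\le q$, and $H(x,t)\lesssim\omega_q(x)$ for all $t\ge0$. Apply Lemma 1 on $[0,1]\times[0,\infty)$ with a constant multiple of $H$.

(b) By (a) with $q=1$, the operators $\mathcal P_t$ are uniformly bounded on $L^\infty$. By symmetry they are uniformly bounded on $L^1(\mu)$. Convergence holds on the dense subspace $C_c^\infty(0,1)$, hence on all of $L^1(\mu)$. ∎

## 3. From the maximal function to blocks

Let $f\in L^1(\sigma)$ and $u(x,t)=\mathcal P_tf(x)$. For $x\in(0,1)$ define
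$$Nf(x)=\sup\{|u(y,t)|:\ 0<y<1,\ |y-x|<t\}.$$
The sets
$$\Omega_\lambda=\{\mathcal Mf>\lambda\},\qquad E_\lambda=\{Nf>\lambda\}$$
are open subsets of $(0,1)$.

**Lemma 3.** $\|Nf\|_{L^1(\sigma)}\lesssim\|\mathcal Mf\|_{L^1(\sigma)}$.

*Proof.* Let $c=\min(1,1+\alpha)^{1/2}$. Given $K>0$, choose $R\ge1$ with $2Ke^{-cR/2}\le1$. We claim that for all $\lambda>0$,
$$E_{2\lambda}\subseteq\Omega_\lambda^{[R]}\cup E_{K\lambda}^{[4]}.\tag{3}$$

Let $z\in E_{2\lambda}$, and choose $(x,t)$ with $|z-x|<t$ and $|u(x,t)|>2\lambda$. Let $I=(p,q)$ be the component of $\Omega_\lambda$ containing $x$. If $t\le R|I|$, then $z\in\Omega_\lambda^{[R]}$. So assume that $t>R|I|$.

On $[p,q]\times[t/2,\infty)$ consider
$$H(y,s)=\lambda+K\lambda\,e^{-c(s-t/2)/|I|}\Big(2-\frac{(y-p)^2}{|I|^2}\Big).$$
This is a barrier, because $DH$ is a positive multiple of
$$c^2\Big(2-\frac{(y-p)^2}{|I|^2}\Big)-2-2\alpha\,\frac{y-p}{y}\ \le\ 2c^2-2\min(1,1+\alpha)=0 .$$
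The endpoints of $I$ are not in $\Omega_\lambda$. Hence $|u|\le\lambda\le H$ on the vertical sides that lie in $0<y<1$. If we also had $|u(\cdot,t/2)|\le K\lambda$ on $I$, Lemma 1 would give
$$|u(x,t)|\le\lambda+2K\lambda e^{-cR/2}\le2\lambda,$$
which is false.

So $|u(y,t/2)|>K\lambda$ for some $y\in I$. Then $E_{K\lambda}$ contains the interval $(y-\frac t2,y+\frac t2)\cap(0,1)$, whose length is at least $\min(t/2,1)$. Since $|I|<t$, we have $|z-y|<\min(2t,1)$. Thus $z\in E_{K\lambda}^{[4]}$, which proves (3).

Apply (2) to (3) and integrate in $\lambda$:
$$\tfrac12\|Nf\|_{L^1(\sigma)}\le C_R\|\mathcal Mf\|_{L^1(\sigma)}+\frac{C_4}{K}\|Nf\|_{L^1(\sigma)} .$$
Take $K=4C_4$. If $u$ is bounded, the last term is finite and can be absorbed.

In general, apply this to $\mathcal P_\varepsilon f$, whose Poisson integral is bounded. We have $\mathcal M\mathcal P_\varepsilon f\le\mathcal Mf$, and
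$$N\mathcal P_\varepsilon f(x)=\sup_{|y-x|<t-\varepsilon}|u(y,t)|\ \uparrow\ Nf(x)\qquad(\varepsilon\downarrow0).$$
Monotone convergence finishes the proof. ∎

**Lemma 4.** *If $I=(p,q)$ is a component of $E_\lambda$ and $q<1$, then $\big|\int_If\,d\mu\big|\lesssim\lambda\,\mu(I)$.*

*Proof.* Put $p'=p$ if $p>0$, and $p'=-q$ if $p=0$. Let
$$\delta(x)=\min(x-p',\,q-x).$$
For $x\in I$, this is the distance from $x$ to an endpoint of $I$ that lies in $(0,1)$. At such an endpoint $Nf\le\lambda$. Therefore, for $\varepsilon>0$, the solution $v(x,t)=u(x,t+\varepsilon)$ satisfies
$$|v(x,t)|\le\lambda\qquad(x\in I,\ t\ge\delta(x)).\tag{4}$$

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Set
$$\Phi(x,t)=t\,\chi\Big(\frac{x-p'}t\Big)\chi\Big(\frac{q-x}t\Big).$$
Then $\Phi=t$ for $t\le\delta(x)$, and $\Phi=0$ for $t\ge2\delta(x)$. Since $\chi'$ has compact support,
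$$|\Phi|\lesssim t,\qquad|\Phi_t|\lesssim1,\qquad|\Phi_{tt}|+|\Phi_{xx}|\lesssim1/t .$$
Also $\Phi_x(0,t)=0$, because $\Phi$ either vanishes near $x=0$ or is even in $x$. The mean value theorem then gives $|\Phi_x|/x\lesssim1/t$. Consequently,
$$|D\Phi(x,t)|\lesssim t^{-1}\,\mathbf 1_{\{\delta(x)\le t\le2\delta(x)\}}.\tag{5}$$

Let $G(t)=\int_0^1(v\Phi_t-v_t\Phi)\,d\mu$. Using $v_{tt}=\mathcal Lv$ and integrating by parts in $x$, we get
$$G'(t)=\int_0^1v\,D\Phi\,d\mu .$$
There are no boundary terms, since $\Phi$ vanishes near $x=1$ and $x^\alpha(v_x\Phi-v\Phi_x)=O(x^{\alpha+1})$ near $x=0$.

We have $G(t)=0$ for $t\ge2$. As $t\to0$, $\Phi\to0$ and $\Phi_t\to\mathbf 1_I$ boundedly on $(0,1)$, so $G(t)\to\int_I\mathcal P_\varepsilon f\,d\mu$. By (4) and (5),
$$\Big|\int_I\mathcal P_\varepsilon f\,d\mu\Big|\lesssim\lambda\int_I\int_{\delta(x)}^{2\delta(x)}\frac{dt}t\,d\mu(x)=\lambda\,\mu(I)\log2 .$$
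Let $\varepsilon\to0$ and use Lemma 2(b). ∎

**Proposition 5.** $\|f\|_{\mathrm{bl}}\lesssim\|\mathcal Mf\|_{L^1(\sigma)}$.

*Proof.* Assume the right side is finite. Then $Nf\in L^1(\sigma)$ by Lemma 3.

For $k\in\mathbb Z$ define $f_k=f$ outside $E_{2^k}$. On each component $I=(p,q)$ of $E_{2^k}$ define
$$f_k=\frac1{\mu(I)}\int_If\,d\mu\quad\text{if }q<1,\qquad f_k=0\quad\text{if }q=1 .$$
By Lemma 2(b), $|f|\le Nf$ almost everywhere. Together with Lemma 4 this gives $|f_k|\lesssim2^k$. Hence $f_k\to0$ in $L^1(\sigma)$ as $k\to-\infty$, while
$$\|f-f_k\|_{L^1(\sigma)}\lesssim\int_{E_{2^k}}Nf\,d\sigma\to0\qquad(k\to+\infty).$$
The difference $f_{k+1}-f_k$ vanishes outside $E_{2^k}$. Therefore
$$f=\sum_{k\in\mathbb Z}\ \sum_{I\text{ component of }E_{2^k}}(f_{k+1}-f_k)\mathbf 1_I .$$

If $I$ does not end at $1$, neither does any component of $E_{2^{k+1}}$ inside it. In that case
$$\int_If_{k+1}\,d\mu=\int_If\,d\mu=\int_If_k\,d\mu.$$
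So each term of the series is $C2^k$ times a block on $I$, and
$$\|f\|_{\mathrm{bl}}\lesssim\sum_k2^k\sigma(E_{2^k})\le2\|Nf\|_{L^1(\sigma)}\lesssim\|\mathcal Mf\|_{L^1(\sigma)}.\qquad∎$$

## 4. From blocks to the maximal function

We write a block as $b=\mathcal LF$, so that $\mathcal P_tb=\partial_t^2\mathcal P_tF$. It is then enough to estimate derivatives in $t$, which can be done by reflection.

**Lemma 6.** *Let $x\in[0,1]$, $r>0$ and $J=[x-r,x+r]\cap[0,1]$. If $v$ is a solution on $J\times\mathbb R$ with $|v|\le1$, then $|v_t(x,t)|\lesssim1/r$ for all $t$.*

*Proof.* On $J\times[0,r]$ put
$$w(y,s)=\frac{v(y,t+s)-v(y,t-s)}2,\qquad H(y,s)=\frac{4(y^2-x^2)^2}{r^2(x+r)^2}+A\,\frac{s(2r-s)}{r^2},$$
where $A=8(3+\alpha)$. Then $w$ is a solution, $|w|\le1$, and $w(\cdot,0)=0$.

The function $H$ is a barrier, because
$$\Big(\partial_y^2+\frac\alpha y\partial_y\Big)(y^2-x^2)^2=8y^2+4(1+\alpha)(y^2-x^2)\le4(3+\alpha)(x+r)^2 .$$
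Clearly $H\ge1$ on the top side $s=r$. On a side $y=x\pm r>0$ we have $|y^2-x^2|=r(x+y)\ge r(x+r)/2$, so $H\ge1$ there too.

Lemma 1 gives $|w(x,s)|\le H(x,s)\le2As/r$. Divide by $s$ and let $s\to0$. ∎

**Proposition 7.** *If $b$ is a block on $I=(p,q)$, then $\|\mathcal Mb\|_{L^1(\sigma)}\lesssim\sigma(I)$.*

*Proof.* Write $\ell=|I|$ and $d=\operatorname{dist}(x,I)$. We claim that
$$\mathcal Mb(x)\lesssim\omega_q(x)\,\frac{\ell^2}{(\ell+d)^2}.\tag{6}$$
For $d\le\ell$ this is Lemma 2(a), so let $d>\ell$.

We may assume $b\in C_c^\infty(I)$. Indeed, approximate $b$ in $L^1(\mu)$ by such functions bounded by $1$. If $q<1$, restore the cancellation by subtracting small multiples of a fixed bump function, and renormalize.

Define
$$F(y)=\int_y^1\xi^{-\alpha}\Big(\int_0^\xi b\,d\mu\Big)d\xi .$$
Then $\mathcal LF=b$ and $F(1)=0$. The inner integral vanishes for $\xi\in(0,1)\setminus I$, and by (1) it is $O(\xi^\alpha\ell)$ for $\xi\in I$. So $F$ is constant near $0$ and on each side of $I$, and
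$$|F|\lesssim\ell^2\,\mathbf 1_{(0,q)}.$$

Integration by parts gives $\langle F,\phi_n\rangle_\mu=z_n^{-2}\langle b,\phi_n\rangle_\mu$. Hence $V(y,t)=\mathcal P_tF(y)-F(y)$ is smooth up to $t=0$, and $V_{tt}=\mathcal P_tb$. By Lemma 2(a), $|V(y,t)|\lesssim\ell^2\omega_q(y)$.

Let $J=[x-\frac d2,x+\frac d2]\cap[0,1]$. On $J$ the function $F$ is constant, $V(\cdot,0)=0$, and $\partial_t^{2k}V(\cdot,0)=\mathcal L^{k-1}b=0$ for all $k\ge1$. So the odd extension of $V$ in $t$ is a smooth solution on $J\times\mathbb R$.

Since $d\le x+q$, we have $y+q\ge(x+q)/2$ for $y\in J$. Thus $|V|\lesssim\ell^2\omega_q(x)$ on $J\times\mathbb R$. Apply Lemma 6 with $r=d/4$, first to $V$ at all points within $d/4$ of $x$, and then to $V_t$ at $x$. This gives
$$|\mathcal P_tb(x)|=|V_{tt}(x,t)|\lesssim\omega_q(x)\,\ell^2/d^2,$$
which proves (6).

Now integrate (6). For $x\ge q/2$ we have $x^\beta\omega_q(x)\lesssim q^\beta$, because $\beta\le\alpha$. For $x<q/2$ we have $\omega_q(x)\le1$ and $\ell+d\ge q/2$. Therefore
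$$\|\mathcal Mb\|_{L^1(\sigma)}\lesssim q^\beta\int_{\mathbb R}\frac{\ell^2\,dx}{(\ell+d)^2}+\frac{\ell^2}{q^2}\int_0^{q/2}x^\beta dx\lesssim q^\beta\ell\approx\sigma(I).\qquad∎$$

Propositions 5 and 7, with the countable subadditivity of $\mathcal M$, prove **Theorem C**.

## 5. Proofs of Theorems A and B

It remains to compare blocks with atoms. We use two elementary observations.

**(O1)** If $|b|\le\mathbf 1_{\mathcal I_j}$, then $\|b\|_{\mathcal L,\mathrm{at}}\le3\mu(\mathcal I_j)$. To see this, write $b=(b-m)\mathbf 1_{\mathcal I_j}+m\mathbf 1_{\mathcal I_j}$, where $m$ is the $\mu$-mean of $b$ on $\mathcal I_j$. Likewise, $|g|\le\mathbf 1_{\mathcal J_j}$ implies $\|g\|_{L,\mathrm{at}}\le3|\mathcal J_j|$.

**(O2)** The intervals of either partition that meet $(1-\ell,1)$ are contained in $(1-2\ell,1)$. The intervals $\mathcal J_j$ that meet $(0,\ell)$ are contained in $(0,2\ell)$. This holds because the length of each interval is at most its distance to the endpoint in question.

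Splitting a function along the partition and using (1), we obtain
$$\|b\|_{\mathcal L,\mathrm{at}}\lesssim\mu(I)\qquad\text{if }|b|\le\mathbf 1_I\text{ and }I=(p,1),\tag{7}$$
$$\|g\|_{L,\mathrm{at}}\lesssim|I|\qquad\text{if }|g|\le\mathbf 1_I\text{ and }I=(p,1)\text{ or }I=(0,q).\tag{8}$$

### Proof of Theorem A

Take $\beta=\alpha$, so that $\sigma=\mu$. A block on $I$ with mean zero is exactly $\mu(I)$ times an $\mathcal L$-atom of the first kind. The other blocks are covered by (7).

For atoms of the second kind, note that $\mathbf 1_{\mathcal I_j}$ is a block on $(1-2^{-j},1)$. This interval has measure $\approx\mu(\mathcal I_j)$.

Hence $\|f\|_{\mathrm{bl}}\approx\|f\|_{\mathcal L,\mathrm{at}}$, and Theorem C applies. ∎

### Proof of Theorem B

Take $\beta=\alpha/2=\nu+\frac12>0$. Then $h=x^\beta$, $d\sigma=h\,dx$ and $d\mu=h^2dx$. The map $g\mapsto g/h$ is an isometry of $L^1(dx)$ onto $L^1(\sigma)$. By Theorem C,
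$$\|Mg\|_{L^1(dx)}=\|\mathcal M(g/h)\|_{L^1(\sigma)}\approx\|g/h\|_{\mathrm{bl}}.\tag{9}$$
Put $\|g\|_*=\|Mg\|_{L^1(dx)}+\|g\|_{L,\mathrm{at}}$.

**Lemma 8.** *Let $I=(p,q)$ and $|g|\le\mathbf 1_I$. Then $\|g\|_*\lesssim|I|$ in each of the following cases:*

1. *$p\le q/2$;*
2. *$q=1$;*
3. *$\int g\,dx=0$ or $\int gh\,dx=0$.*

*Proof.* In case 1 it suffices to show that
$$|g|\le\mathbf 1_{(0,q)}\quad\Longrightarrow\quad\|g\|_*\lesssim q.\tag{10}$$
The atomic norm is bounded by (8). For the maximal function, write $g=\sum_r g\mathbf 1_{(r/2,r]}$, where $r$ runs over $q,q/2,q/4,\dots$. Lemma 2(a) gives
$$\|Mg\|_{L^1(dx)}\lesssim\sum_rr^{-\beta}\int_0^\infty\Big(\frac r{x+r}\Big)^{2\beta+1}x^\beta dx\lesssim\sum_rr=2q .$$
The integral converges because $\beta>0$.

From now on assume $p>q/2$, so that $h\approx q^\beta$ on $I$. In case 2, $g/h$ is $O(q^{-\beta})$ times a block on $I$. The claim follows from (1), (8) and (9).

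In case 3, consider the two means
$$m=\frac1{|I|}\int_Ig\,dx,\qquad m'=\frac{\int_Igh\,dx}{\int_Ih\,dx}.$$
The function $g-m\mathbf 1_I$ is $2|I|$ times an $L$-atom. The function $(g-m'\mathbf 1_I)/h$ is $O(q^{-\beta})$ times a block on $I$. Hence
$$\|g-m\mathbf 1_I\|_{L,\mathrm{at}}+\|M(g-m'\mathbf 1_I)\|_{L^1(dx)}\lesssim|I| .$$
For $x,y\in I$ we have $h(x)/h(y)=1+O(|I|/q)$, so $|m-m'|\lesssim|I|/q$. One of the two means is zero, so both are $O(|I|/q)$. By (10),
$$\|m\mathbf 1_I\|_*+\|m'\mathbf 1_I\|_*\lesssim|I|.$$
Adding the last two displays completes the proof. ∎

Lemma 8 shows that $\|Ma\|_{L^1(dx)}\lesssim1$ for every $L$-atom $a$:

* for atoms with mean zero, use case 3;
* for $\mathbf 1_{\mathcal J_j}$ with $j\le-1$, use case 1;
* for $\mathbf 1_{\mathcal J_j}$ with $j\ge1$, use case 2 with $I=(1-2^{-j},1)$.

Thus $\|Mg\|_{L^1(dx)}\lesssim\|g\|_{L,\mathrm{at}}$.

Conversely, let $b$ be a block on $I=(p,q)$. Then $q^{-\beta}hb$ falls under case 2 or case 3, so
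$$\|hb\|_{L,\mathrm{at}}\lesssim q^\beta|I|\approx\sigma(I).$$
Multiplying a block decomposition of $g/h$ by $h$ and using (9), we conclude that
$$\|g\|_{L,\mathrm{at}}\lesssim\|g/h\|_{\mathrm{bl}}\approx\|Mg\|_{L^1(dx)}.\qquad∎$$

## References

[BDT] J. J. Betancor, J. Dziubański, J. L. Torrea, *On Hardy spaces associated with Bessel operators*, J. Anal. Math. 107 (2009).

[BDL] T. A. Bui, X. T. Duong, F. K. Ly, *Maximal function characterizations for Hardy spaces on spaces of homogeneous type with finite measure and applications*, J. Funct. Anal. 278 (2020); arXiv:1804.01347.

[C] R. R. Coifman, *A real variable characterization of $H^p$*, Studia Math. 51 (1974), 269–274.

[DPRS] J. Dziubański, M. Preisner, L. Roncal, P. R. Stinga, *Hardy spaces for Fourier–Bessel expansions*, J. Anal. Math. 128 (2016); arXiv:1306.4412.

[FS] C. Fefferman, E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972), 137–193.

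[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Hi] J. R. Higgins, *Completeness and Basis Properties of Sets of Special Functions*, Cambridge University Press, 1977.

[KPP] E. Kania-Strojec, P. Plewa, M. Preisner, *Local atomic decompositions for multidimensional Hardy spaces*, arXiv:1810.06937.

[PSY] M. Preisner, A. Sikora, L. Yan, *Hardy spaces meet harmonic weights*, arXiv:1912.00734.

[SY] L. Song, L. Yan, *Maximal function characterizations for Hardy spaces associated to nonnegative self-adjoint operators on spaces of homogeneous type*, arXiv:1605.07701.

[U] A. Uchiyama, *A maximal function characterization of $H^p$ on the space of homogeneous type*, Trans. Amer. Math. Soc. 262 (1980), 579–592.

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[W1] J. M. Wilson, *A simple proof of the atomic decomposition for $H^p(\mathbb R^n)$, $0<p\le1$*, Studia Math. 74 (1982).

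[W2] J. M. Wilson, *On the atomic decomposition for Hardy spaces*, Pacific J. Math. 116 (1985), 201–207.
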